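\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\id}{\mathrm{id}}

\title{Spin$^c$--structures and degree one maps to spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gompf's theorem that spin and spin$^c$--structures
extend to Poincar\'e pairs and are functorial under orientation-preserving proper
homotopy equivalences. The structures are exhibited as cohomology classes on the
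space of degree one maps to a sphere. A homotopy equivalence then acts by
composition of maps.
\end{abstract}

\section{Introduction}

The Seiberg--Witten invariant of a smooth 4--manifold is a function on its set of
spin$^c$--structures. To compare the invariants of two homotopy equivalent
manifolds, one must first match these sets, and Chern classes fail to do so when
the second cohomology has 2--torsion. Gompf \cite[Theorem 5]{G} solved this problem
in all dimensions by defining spin and spin$^c$--structures functorially on
Poincar\'e pairs. His proof develops a theory of lifts over general classifying
spaces and applies it to the Spivak normal fibration \cite{Sp}. It needs the
classification of spherical fibrations, a transfer of structures from the normal
bundle to the tangent bundle, and the naturality of the Spivak fibration. The last
point is delicate, because an automorphism of a fibration can move its
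spin$^c$--structures. This note proves the same theorem (Theorem~\ref{main})
without these three ingredients.

The idea is to replace the frame bundle by a space that is visibly homotopy
invariant. A classical spin or spin$^c$--structure on an $n$--manifold $X$ amounts to
a cohomology class on the frame bundle having order two modulo the classes from
$X$. A frame at a point determines a degree one map $X\to S^n$, by collapsing the
complement of a small ball. So we use the space $P$ of \emph{all} degree one maps
$X\to S^n$. A slant product $\mu\colon H^*(X)\to H^*(P)$ replaces pullback to the
frame bundle, and we define
\[
\cS(X)\subset H^1(P;\Z_2),\qquad \cS^c(X)\subset H^2(P;\Z)
\]
to be the sets of classes of order two modulo the image of $\mu$. There are no
choices and no homotopies to keep track of. Functoriality comes from composing
maps, and the collapse map gives the comparison with the smooth theory. The one
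real computation (Proposition~\ref{compute}) uses primary obstruction theory and
the group $\pi_{n+1}(S^n)$. The Spivak fibration appears only afterwards
(Example~\ref{spivak}), to express our relative Chern classes in the terms of
\cite{G}.

Several ingredients have precedents. The description by classes on the frame
bundle is in Milnor \cite{Mi} for spin structures, and is also well known for
spin$^c$--structures (compare \cite[\S2.3]{F}). Our obstruction argument is a version
of Steenrod's \cite{St}. The relation between spin structures on closed manifolds and
splittings of his cohomotopy sequence is developed in \cite{KMT,K,JR}. Auckly and
Speight \cite{AS} study line bundles on spaces of maps from a 3--manifold to $S^3$,
using rotations of the target and a slant product modeled on that of Donaldson
theory. They show that a spin structure splits the fundamental group of such a
space. Brumfiel and Morgan \cite{BM}, following Kapustin, give another bundle-free
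description of spin structures, by quadratic functions of cocycles. Our slant
product calculations are modeled on the proof of the Wu formula in
\cite[\S11]{MS}.

\section{Spin$^c$--structures from mapping spaces}

Coefficients are integral unless indicated, and $\beta$ is the Bockstein
homomorphism from $\Z_2$ to $\Z$ coefficients. Until Theorem~\ref{main}, $X$ is path
connected.

We first isolate the one property of a frame bundle that we need. Let $E$ be a
space with a map $\lambda\colon C_*(E)\to C_*(X)$ of singular chain complexes. Write
$\mu$ for the transpose of $\lambda$, and $H_*(X,E)$, $H^*(X,E)$ for the homology and
cohomology of its mapping cone. Thus a relative $k$--cochain is a pair
$(x,y)\in C^k(X)\oplus C^{k-1}(E)$, with $d(x,y)=(dx,\mu x-dy)$. For any coefficients
there is an exact sequence
\begin{equation}\label{les}
H^k(X,E)\to H^k(X)\xrightarrow{\ \mu\ }H^k(E)\xrightarrow{\ \delta\ }
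H^{k+1}(X,E)\to H^{k+1}(X).
\end{equation}

\begin{definition}
We call $E$ a \emph{frame space} over $X$ if $H_0(X,E)=H_1(X,E)=0$ and
$H_2(X,E)\cong\Z_2$. Its sets of \emph{spin} and \emph{spin$^c$--structures},
$\cS(E)\subset H^1(E;\Z_2)$ and $\cS^c(E)\subset H^2(E)$, consist of the classes that
have order exactly two modulo the image of $\mu$.
\end{definition}

For a frame space, the universal coefficient theorem gives
\begin{equation}\label{uct}
H^1(X,E;\Z_2)=0,\qquad H^2(X,E)=0,\qquad H^2(X,E;\Z_2)=\{0,w\}\cong\Z_2.
\end{equation}
Let $w_2(E)\in H^2(X;\Z_2)$ be the image of $w$, and put $W_3(E)=\beta w_2(E)$. A class
$a$ on $X$ acts on structures by $s\mapsto s+\mu(a)$. The \emph{conjugate} of
$s\in\cS^c(E)$ is $-s$. Its \emph{Chern class} is defined by $\mu(c_1(s))=2s$, and is
unique by \eqref{les} and \eqref{uct}.

These classes have relative versions. A \emph{trivialization} over $Y\subset X$ is a
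map $\tau\colon Y\to E$ with a chain homotopy from $\lambda\tau_*$ to the inclusion; for
example, a section over $Y$ when $E$ is a bundle. It induces a map $\tau^*$ from the
relative cochains of $(X,E)$ to those of $(X,Y)$, and we put $w_2(E,\tau)=\tau^*w$.
Represent $s\in\cS^c(E)$ and $c_1(s)$ by cocycles $\tilde s$ and $c$, and write
$\mu c=2\tilde s+db$. A trivialization $\hat\tau$ of $s$ over $\tau$ is a cochain
$t\in C^1(Y)$, modulo coboundaries, with $dt=\tau^*\tilde s$. Put
\begin{equation}\label{rel}
c_1(s,\hat\tau)=[\tau^*(c,b)+(0,2t)]\in H^2(X,Y).
\end{equation}
This is independent of $(c,b)$ since $H^2(X,E)=0$, and is unchanged when
$(\tilde s,t)$ is replaced by $(\tilde s+dy,t+\tau^*y)$.

\begin{proposition}\label{formal}
Let $E$ be a frame space. Then $\cS(E)\ne\emptyset$ exactly when $w_2(E)=0$, and
$\cS^c(E)\ne\emptyset$ exactly when $W_3(E)=0$. When these sets are nonempty, the
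respective actions of $H^1(X;\Z_2)$ and $H^2(X)$ are free and transitive. Acting by
$a\in H^2(X)$ adds $2a$ to $c_1$. Conjugation is an involution that changes the sign
of $c_1$ and of the action. The mod 2 reduction of $c_1(s)$ is $w_2(E)$, and that of
$c_1(s,\hat\tau)$ is $w_2(E,\tau)$.
\end{proposition}

\begin{proof}
By \eqref{uct} and the Bockstein sequence, $\beta w$ is the unique element of order
two in $H^3(X,E)$. Hence
\[
\cS(E)=\delta^{-1}(w),\qquad \cS^c(E)=\delta^{-1}(\beta w).
\]
The existence criteria, freeness and transitivity now follow from \eqref{les} and
\eqref{uct}. The rules for $c_1$ and conjugation hold by definition. Finally,
$d(c,b)=(0,2\tilde s)$, so $(c,b)$ is a mod 2 cocycle whose Bockstein is
$\delta s\neq0$. It therefore represents $w$, which gives both reductions.
\end{proof}

By an \emph{isomorphism} between two theories of spin and spin$^c$--structures we mean
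a pair of equivariant bijections, the second preserving $c_1$ and conjugation.

\begin{examples}\label{classical}
(a) Suppose $\lambda$ is induced by a map $p\colon E\to X$ whose homotopy fiber is
connected with fundamental group $\Z_2$. By the relative Hurewicz theorem $E$ is a
frame space, and $w_2(E,\tau)$ is the primary obstruction to extending a section
$\tau$. This applies to the oriented frames of an oriented vector bundle of rank
$n\ge3$, where the obstruction is the usual Stiefel--Whitney class. It applies
equally to an oriented $S^{k-1}$--fibration with $k\ge4$, a frame being a degree one
map from $S^{k-1}$ to a fiber.

(b) For such a vector bundle we recover the classical theory. A classical
spin$^c$--structure is a principal $\mathrm{Spin}^c(n)$--bundle $\tilde E$ lifting $E$.
The circle bundle $\tilde E\to E$ is nontrivial over each fiber $SO(n)$, and its
square is $p^*L$, where $L$ is the determinant line bundle. So its Chern class $s$
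lies in $\cS^c(E)$, and $c_1(s)=c_1(L)$. Twisting $\tilde E$ by $a\in H^2(X)$ adds
$p^*a$ to $s$, and conjugating $\tilde E$ negates $s$. Both sets are empty if
$W_3\ne0$ and are $H^2(X)$--torsors otherwise, so $\tilde E\mapsto s$ is bijective. A
lift of a section $\tau$ to $\tilde E$ trivializes $L|Y$ by squaring, and \eqref{rel}
is the resulting relative Chern class. For spin structures, use the class of the
double cover $\tilde E\to E$ in the same way.
\end{examples}

Now let $(X,\partial X)$ be an oriented Poincar\'e pair of dimension $n$. As in
\cite{G,Sp}, it is a finite-dimensional, locally finite polyhedral pair, possibly
noncompact. We use only that its fundamental class $[X]$, represented by a locally
finite relative cycle $z$, gives isomorphisms
\[
\cap\,[X]\colon H_c^{n-k}(X,\partial X)\to H_k(X)
\]
for all $k$ and all constant coefficients. The usual class $w_2(X)$ is characterized
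by the Wu formula $\langle w_2(X)\cup x,[X]\rangle=\langle \Sq^2x,[X]\rangle$ for
$x\in H_c^{n-2}(X,\partial X;\Z_2)$, and $W_3(X)=\beta w_2(X)$. Until
Theorem~\ref{main}, assume $n\ge3$.

Write $S^n=D^n/\partial D^n$, with base point $*$. Let $P=P(X)$ be the space of
compactly supported maps $(X,\partial X)\to(S^n,*)$ of degree one. It has the direct
limit topology over compact supports, so a compact family of maps has a common
compact support. Pull back a cocycle generating $H^n(S^n,*)$ by evaluation, to get a
cocycle $U$ on $P\times X$. For a singular simplex $\sigma$ of $P$, put
\begin{equation}\label{mu}
\lambda(\sigma)=(\mathrm{pr}_X)_*\bigl(U\cap(\sigma\times z)\bigr),
\qquad\text{so that}\qquad
\mu(a)=\bigl((1\times a)\cup U\bigr)/[X].
\end{equation}
The chain $\lambda(\sigma)$ is finite because of the compact supports, and $\lambda$ is a
chain map because $U$ vanishes on $P\times\partial X$. The slant product is given by
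$\langle u/z,\sigma\rangle=\langle u,\sigma\times z\rangle$. As usual, it is natural in
both factors and linear over the cohomology of the first. On cohomology, $\mu$
depends only on the oriented pair.

The group $SO(3)\subset SO(n)$ acts on $S^n$ fixing $*$. An \emph{orbit} is a map
$o\colon SO(3)\to P$ of the form $A\mapsto A\circ f$, with $f\in P$. We need one classical
fact (see \cite{W}): for $n\ge3$ the group $\pi_{n+1}(S^n)$ is $\Z_2$, its generator is
detected by $\Sq^2$, and the action map $SO(3)\to\Omega^nS^n$ is injective on $\pi_1$.

\begin{proposition}\label{compute}
The space $P$ is a frame space over $X$, with $w_2(P)=w_2(X)$. Every orbit $o$
satisfies $o^*\mu=0$ in positive degrees, and $o^*s\ne0$ for all $s$ in $\cS(P)$ or
$\cS^c(P)$.
\end{proposition}

\begin{proof}
Form $K=K(\Z,n)$ by attaching cells of dimension at least $n+2$ to $S^n$. The pair
$(K,S^n)$ is $(n+1)$--connected with $\pi_{n+2}(K,S^n)=\Z_2$. Its fundamental class
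$\theta\in H^{n+2}(K,S^n;\Z_2)$ restricts to $\Sq^2$ of the generator of $H^n(K)$. Define
$Q\supset P$ in the same way as $P$, with $K$ in place of $S^n$. Then $U$, $\lambda$ and
$\mu$ extend to $Q$. Pulling back $\theta$ by evaluation and slanting with $[X]$ gives a
class $\omega\in H^2(Q,P;\Z_2)$, whose restriction to $Q$ is $\Sq^2U/[X]$.

\smallskip
\emph{Step 1: $H_k(X,Q)=0$ for $k\le2$.}
Since $K$ represents cohomology and $H^n_c(X,\partial X)=\Z$, the space $Q$ is nonempty
and path connected. For the same reason there are isomorphisms
$\pi_k(Q)\cong H_c^{n-k}(X,\partial X)$ for $k\geq1$, as observed by Thom \cite{T}.
They send $\phi\colon S^k\to Q$ to $x$, where $\phi^*U=1\times u+\gamma\times x$ and $\gamma$
generates $H^k(S^k)$. By \eqref{mu}, $\lambda_*\phi_*[S^k]=\pm x\cap[X]$. So the composite
$\pi_k(Q)\to H_k(Q)\to H_k(X)$ is bijective, by duality. Thus $\lambda_*$ is onto for
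$k\ge1$. It is bijective for $k=1$, where the Hurewicz map is onto, and for $k=0$,
since the maps have degree one.

\smallskip
\emph{Step 2: $H_k(Q,P)=0$ for $k\le1$, and $\omega$ is injective on $\pi_2(Q,P)$ and
$H_2(Q,P)$.}
A map $\phi\colon(D^k,S^{k-1})\to(Q,P)$ is a compactly supported map $D^k\times X\to K$.
Try to deform it into $S^n$, with compact support and relative to
$S^{k-1}\times X\cup D^k\times\partial X$. There are finitely many successive
obstructions, lying in the groups
\[
H_c^{j-k}\bigl(X,\partial X;\pi_j(K,S^n)\bigr),\qquad j\ge n+2.
\]
By duality these groups vanish if $j-k>n$. So there is no obstruction for $k\le1$.
For $k=2$ there is only the primary one, which is
$\langle\phi^*\omega,[D^2]\rangle\in\Z_2$. Hence $(Q,P)$ is 1--connected, and the
composite $\pi_2(Q,P)\to H_2(Q,P)\xrightarrow{\omega}\Z_2$ is injective. Its first map is
onto by the Hurewicz theorem, so its second is injective.

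\smallskip
\emph{Step 3: every orbit extends over the cone $C$ on $SO(3)$ to a map
$\bar o\colon(C,SO(3))\to(Q,P)$ with $\bar o^*\omega\ne0$.}
The components of $\Omega^nK$ are weakly contractible, so the action map extends to
$h\colon(C,SO(3))\to(\Omega^nK,\Omega^nS^n)$. For the orbit of $f$, put
$\bar o(q)=h(q)\circ f$. Let $D\subset C$ be the cone on an essential loop. Then $h|D$
is nontrivial in relative $\pi_2$, since its boundary is essential in $\Omega^nS^n$.
Step 2, applied to the Poincar\'e pair $(D^n,\partial D^n)$, shows that the pullback of
$\theta$ is nonzero on $[D]\times[S^n]$. Since $f$ has degree one, this value equals
$\langle\bar o^*\omega,[D]\rangle$.

\smallskip
\emph{Step 4: $\omega$ restricts to $\mu(w_2(X))$ on $Q$.}
It suffices to evaluate both classes on maps $\phi\colon\Sigma\to Q$ of closed connected
surfaces. Modulo 2, write
\[
\phi^*U=1\times u+\textstyle\sum_i b_i\times y_i+\gamma\times x,
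\]
where the $b_i$ have degree one and $\gamma$ generates $H^2(\Sigma;\Z_2)$. We have
$\Sq^1y_i=0$, because $H^n_c(X,\partial X)$ is torsion free. The Cartan formula gives
\[
\langle\Sq^2\phi^*U,[\Sigma]\times[X]\rangle=\langle\Sq^2x,[X]\rangle
=\langle w_2(X)\cup x,[X]\rangle=\langle\mu(w_2(X)),\phi_*[\Sigma]\rangle,
\]
as required.

\smallskip
By Steps 1--3 and the exact sequence $H_k(Q,P)\to H_k(X,P)\to H_k(X,Q)$, the group
$H_k(X,P)$ vanishes for $k\le1$ and is a quotient of $\Z_2$ for $k=2$. By Step 4 we
can write $\mu x=\omega+dy$ in mod 2 cochains on $Q$, with $x$ representing $w_2(X)$ and
$\omega$ vanishing on $P$. The class $w=[(x,y|P)]\in H^2(X,P;\Z_2)$ then maps both to
$w_2(X)$ and to $\omega\ne0$. So $P$ is a frame space with $w_2(P)=w_2(X)$.

An orbit is null-homotopic in $Q$, so $o^*\mu=0$ in positive degrees. The coboundary of
a structure $s$ in $H^*(Q,P)$ is $\omega$ or $\beta\omega$, so that of $o^*s$ is
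$\bar o^*\omega$ or $\beta\bar o^*\omega$. The first is nonzero by Step 3. So is the
second, because $H^2(C,SO(3))\cong H^1(SO(3))=0$.
\end{proof}

The next proposition compares $P$ with other frame spaces.

\begin{proposition}\label{compare}
Let $E$ be a frame space over $X$, and let $\kappa\colon E\to P$ be a map through which
some orbit factors up to homotopy.

{\rm(a)} If $\kappa^*\mu=\mu$ on cohomology with coefficients $\Z$ and $\Z_2$, then
$w_2(E)=w_2(X)$, and $\kappa^*$ gives an isomorphism $\cS(P)\cong\cS(E)$,
$\cS^c(P)\cong\cS^c(E)$.

{\rm(b)} The hypothesis of {\rm(a)} holds if the chain map of $E$ is induced by a map
$p\colon E\to X$, and the maps $(e,x)\mapsto x$ and $(e,x)\mapsto p(e)$ are homotopic on
$T=\{(e,x)\in E\times X:\kappa(e)(x)\ne*\}$.
\end{proposition}

\begin{proof}
(a) Let $s$ be a structure on $P$. If $\kappa^*s=\mu(a)=\kappa^*\mu(a)$, then
$o^*s=o^*\mu(a)$ for some orbit, contradicting Proposition~\ref{compute}. So $\kappa^*$
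carries structures to structures. Being additive and compatible with $\mu$, it
respects the actions, $c_1$ and conjugation. By Proposition~\ref{formal} it remains to
show $w_2(E)=w_2(X)$. The class $\mu(w_2(X))$ vanishes on $P$ by \eqref{les}, hence on
$E$. So $w_2(X)$ is $w_2(E)$ or $0$. In the latter case $\cS(P)$ is nonempty, hence so is
$\cS(E)$, and $w_2(E)=0$ too.

(b) Let $Z\subset T$ be the closed set where $\kappa(e)(x)$ is the center $0$ of $D^n$.
The generator of $H^n(S^n,S^n-0)$ pulls back to a class
$u\in H^n(E\times X,E\times X-Z)$ refining $\kappa^*U$. By excision, this pair has the
same cohomology as $(T,T-Z)$. Hence $(1\times a)\cup u=(p^*a\times1)\cup u$, and
$\kappa^*\mu(a)=p^*a\cup(u/[X])$. Finally $u/[X]=1$, since each $\kappa(e)$ has degree one.
\end{proof}

\begin{theorem}[Gompf]\label{main}
Every oriented Poincar\'e pair $(X,\partial X)$, compact or not, has canonically defined
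sets $\cS(X)$ and $\cS^c(X)$ with all the properties in Proposition~\ref{formal}, the
characteristic classes being the usual $w_2(X)$ and $W_3(X)$. On a smooth manifold they
are canonically isomorphic to the classical sets of spin and spin$^c$--structures. An
orientation-preserving proper homotopy equivalence of pairs
$g\colon(X_1,\partial X_1)\to(X_2,\partial X_2)$ induces an isomorphism
\[
g^*\colon\cS(X_2)\cong\cS(X_1),\qquad g^*\colon\cS^c(X_2)\cong\cS^c(X_1),
\]
functorially in $g$. All these bijections are equivariant, and those of
spin$^c$--structures preserve Chern classes and conjugation.
\end{theorem}

\begin{proof}
Taking products over components reduces us to connected $X$. If $n<3$, replace $X$ by
$X\times\R^3$ and $g$ by $g\times\id$. This changes neither the cohomology nor $w_2$, and
in the smooth case it only stabilizes the tangent bundle. Now put $\cS(X)=\cS(P(X))$ and
$\cS^c(X)=\cS^c(P(X))$. Propositions~\ref{formal} and~\ref{compute} give the first
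assertion.

Suppose $X$ is smooth. Choose a metric, and let $E$ be the bundle of oriented
orthonormal frames over $\operatorname{int}X\simeq X$. Choose a continuous function
$\varepsilon>0$ on $\operatorname{int}X$ such that $\exp_x$ embeds the closed
$\varepsilon(x)$--ball in $\operatorname{int}X$. For a frame $e\colon\R^n\to T_xX$, let
$\kappa(e)\in P$ send $\exp_x(\varepsilon(x)e(v))$ to $v$ for $v\in D^n$, and all other
points to $*$. Since $\kappa(eA^{-1})=A\circ\kappa(e)$, an orbit factors through $\kappa$.
Shrinking each ball to its center gives the homotopy in Proposition~\ref{compare}(b).
So $\kappa^*$ is an isomorphism onto the structures of $E$, which are the classical ones
by Example~\ref{classical}(b). Any two choices of metric and $\varepsilon$ are joined by
a path of choices, so the isomorphism is canonical.

Given $g$, define $g^\#\colon P(X_2)\to P(X_1)$ by $f\mapsto f\circ g$. Proper homotopies
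of pairs induce homotopies of these maps, so $g^\#$ is a homotopy equivalence. On
$P(X_2)\times X_1$ we have $(g^\#\times\id)^*U_1=(\id\times g)^*U_2$. Since
$g_*[X_1]=[X_2]$, formula \eqref{mu} gives
\[
(g^\#)^*\mu(g^*a)=\mu(a).
\]
Hence the additive isomorphism
$g^*=((g^\#)^*)^{-1}\colon H^*(P(X_2))\to H^*(P(X_1))$ commutes with $\mu$. It therefore
preserves $\cS$, $\cS^c$, the actions, $c_1$ and conjugation. Functoriality follows from
$\id^\#=\id$ and $(g'\circ g)^\#=g^\#\circ g'^{\#}$.
\end{proof}

In \cite{G}, relative classes are taken with respect to trivializations of the Spivak
fibration $\nu$. Proposition~\ref{compare} also identifies our structures with those
of $\nu$, so the last sentence of Proposition~\ref{formal} holds in that sense as well.

\begin{example}\label{spivak}
Embed $(X,\partial X)$ as a proper subpolyhedral pair of a half-space $(H,\partial H)$ of
dimension $n+k$, with $k$ large. Let $N$ and $\dot N$ be a regular neighborhood and its
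frontier, both with $\partial H$ deleted, and let $r\colon N\to X$ be the retraction. By
\cite{Sp}, $r|\dot N$ has homotopy fiber $S^{k-1}$ and Thom class dual to $[X]$; this is
$\nu$. Its frames are modeled by the space $E$ of maps
$e\colon(D^k,S^{k-1})\to(N,\dot N)$ having intersection number one with $[X]$, where
$p(e)=r(e(0))$. We apply Proposition~\ref{compare}, over $X\times D^k\simeq X$, to two
maps
\[
P(X)\longrightarrow P(X\times D^k)\xleftarrow{\ \kappa\ }E.
\]
The first is $f\mapsto f\wedge\id$. It takes orbits to orbits, and it commutes with $\mu$
by \eqref{mu}, since $U$ pulls back to $U$ times the generator of $H^k(D^k,S^{k-1})$.
For the second, put
\[
\varepsilon(y)=\tfrac12\min\bigl\{1,\ d(y,\partial H),\ \max\{d(y,X),d(y,\dot N)\}\bigr\},
\qquad
\kappa(e)(x,v)=\frac{x-e(v)}{\varepsilon(e(v))},
\]
where vectors of length at least one are read as $*$. If the value is not $*$, the
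segment from $x$ to $e(v)$ lies in $N-\dot N$. So $\kappa(e)$ sends
$\partial(X\times D^k)$ to $*$. Its support is compact, and its degree is the
intersection number, for the appropriate orientation of $\R^{n+k}$. Following that
segment, then the image under $e$ of the radius from $v$ to $0$, and applying $r$, gives
the homotopy in Proposition~\ref{compare}(b). For $A\in SO(3)\subset SO(k)$ we have
$\kappa(eA)=\kappa(e)\circ(\id\times A)$. Since $P(X\times D^k)$ is path connected, this
family is homotopic to $A\mapsto f\wedge A$. The latter is homotopic to an orbit, as the
two copies of $SO(3)$ are conjugate in $SO(n+k)$. Both maps therefore induce
isomorphisms, giving $\cS(X)\cong\cS(E)$ and $\cS^c(X)\cong\cS^c(E)$.
\end{example}

\begin{remarks}
(a) The map $g^*$ depends only on the proper homotopy class of $g$ as a map of pairs.
If $g$ is a diffeomorphism, pulling back the metric and $\varepsilon$ gives
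$\kappa_1=g^\#\circ\kappa_2\circ dg$, so $g^*$ is the classical pullback.

(b) The definitions of $P$ and $\mu$, and the last paragraph of the proof of
Theorem~\ref{main}, use no triangulation. So the theory extends to all locally compact
Hausdorff pairs with the proper homotopy type of a Poincar\'e pair.

(c) The map from spin to spin$^c$--structures is now the Bockstein
$\beta\colon H^1(P;\Z_2)\to H^2(P)$, which carries $\delta^{-1}(w)$ into
$\delta^{-1}(\beta w)$. By the Bockstein sequence, $\beta\cS(X)$ consists of the
$s\in\cS^c(X)$ with $2s=0$. This equation is equivalent both to $c_1(s)=0$ and to
conjugation invariance, which recovers the description of the image in
\cite[Remark (c)]{G}.
\end{remarks}

\end{document}
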